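# Global stability and double-Hopf bifurcations in time-delay systems with band-limited feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the onset of oscillations in a nonlinear feedback loop that contains a delay and a two-pole band-pass filter. Illing and Gauthier [Physica D 210 (2005) 180] proved global stability for small gain and gave a local criterion for supercriticality of the Hopf bifurcation, valid away from double-Hopf points. We prove a global form of supercriticality that holds on the entire stability boundary. For every delay, bandwidth and sign of the feedback, and every bounded monotone nonlinearity that is steepest at the operating point, the steady state is globally stable up to and including the exact Hopf threshold. Beyond the threshold the whole global attractor grows continuously from zero, generically with a square-root bound on its mean amplitude. The proof establishes the Kalman conjecture for this loop, and it also covers the sine nonlinearity when the delay is not short. For general smooth nonlinearities we show that only one double-Hopf unfolding occurs where two supercritical Hopf curves meet on the stability boundary. It gives bistability of limit cycles and no stable torus.

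## 1. Introduction

Electronic and optoelectronic oscillators with delayed feedback serve as sources of pure microwave tones and of broadband chaos. Their amplifiers are usually AC-coupled, so the feedback is band-pass filtered [1–4]. For such a device it matters whether oscillations switch on softly at the linear threshold or can be triggered earlier by a finite perturbation. The second possibility occurs in experiments [3], and no local analysis can exclude it.

The basic theory is due to Illing and Gauthier [1]. They proved global stability when the loop gain is below one, located the Hopf curves, and expressed the type of the Hopf bifurcation through three Taylor coefficients of the nonlinearity. Their criterion has two limitations. First, it concerns only small solutions. It does not exclude large attractors between unit gain and the Hopf threshold, and that gap is unbounded for short delays. Second, it does not apply where two Hopf curves cross. They asked whether the model restricts the dynamics at these double-Hopf points, as happens for certain scalar equations [5].

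Later work described multiple-time-scale regimes [4], the amplitude and frequency of the primary limit cycle [6], and coexisting square waves [7]. Double-Hopf points of oscillators with delayed feedback were located and explored numerically in [8], and general formulas for their normal forms are available [9]. These results do not determine the signs of the coefficients throughout the parameter range of the band-pass model.

The global question is an instance of the Kalman conjecture of control theory. This asserts that a loop with a monotone nonlinearity is globally stable if its slope stays below the linear stability limit. The conjecture is true for delayed filters without zeros or resonant poles [10], and false for a third-order filter with delay [11]. Multipliers tailored to resonant second-order systems with delay were constructed in [12], whose authors describe them as indicating that the conjecture holds there [11]. We know of no proof that covers the band-pass filter. It has a zero at the origin, and it can lose stability at two frequencies at once.

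In this paper we give such a proof and use it to make supercriticality a global statement. We also extend the criterion of [1] to the double-Hopf points and answer the question about restrictions. The global argument uses the classical multipliers of Popov, O'Shea, and Zames and Falb [13–15], in the form of integral quadratic constraints [16]. The strategy of tailoring a multiplier to the critical frequencies is that of [12]. The new step is an explicit multiplier together with a proof that it works for all parameters.

Section 2 introduces the model and Sec. 3 describes its linear threshold. Section 4 contains the global results and Sec. 5 the double-Hopf analysis. Examples and a discussion follow in Secs. 6 and 7. Proofs are given in the appendices.

## 2. The Model

In the dimensionless form of [1], the model is

$$\dot x(t)=-x(t)+y(t)+\gamma f[x(t-\tau)],\qquad \dot y(t)=-r\,x(t),\tag{1}$$

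with $\tau>0$ and $0<r\le 1/4$. Throughout, $f$ is globally Lipschitz and $f(0)=0$. When $f'(0)$ exists, $b=\gamma f'(0)$ is the effective slope.

Since $r\le1/4$, we have $\lambda^2+\lambda+r=(\lambda+a_1)(\lambda+a_2)$ with $0<a_1\le a_2$. The filter and the delay together have transfer function $1/\chi$, where

$$\chi(\lambda)=(\lambda+1+r/\lambda)\,e^{\lambda\tau}.\tag{2}$$

The impulse response is $h(t)=\dot s(t-\tau)$ for $t\ge\tau$ and zero before, where $\ddot s+\dot s+rs=0$, $s(0)=0$, $\dot s(0)=1$. It decays exponentially and has integral zero.

We call a solution *complete* if it is defined for all real $t$. A bounded complete solution satisfies $x=\gamma\,h*f(x)$. For bounded $f$, these solutions make up the global attractor.

The function $s$ rises to a single maximum at $t_*=\ln(a_2/a_1)/(a_2-a_1)\ge2$, with $t_*=2$ if $a_1=a_2$, and then decreases to zero. It is concave on $[0,t_*]$, so

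$$1=s(t_*)+r\int_0^{t_*}s\,dt\ge(1+r)s(t_*).$$

Since $\|h\|_1=2s(t_*)$, every bounded complete solution obeys

$$|x(t)|\le \frac{2|\gamma|\sup|f|}{1+r}.\tag{3}$$

## 3. Local Stability of the Fixed Point

The characteristic equation is $\chi(\lambda)=b$. For $\omega>0$ write $\chi(i\omega)=Ne^{i\Phi}$, with

$$P=\omega-\frac r\omega,\qquad N=\sqrt{1+P^2},\qquad \vartheta=\arctan P,\qquad \Phi=\omega\tau+\vartheta .\tag{4}$$

The phase $\Phi$ increases from $-\pi/2$ to $\infty$. Define $\omega_j$ by $\Phi(\omega_j)=j\pi$ for $j\ge0$. The Hopf curve with label $j$ in [1] is $b=(-1)^jN(\omega_j)$. The modulus $N$ decreases to $1$ at $\omega=\sqrt r$ and then increases.

Fix the sign $\sigma=\pm1$ of the feedback. Let $n$ be the largest integer with $(-1)^n=\sigma$ and $n\pi\le\tau\sqrt r$, so that $n\ge-1$. Put $\omega_+=\omega_{n+2}$ and, if $n\ge0$, $\omega_-=\omega_n$. Then $\omega_-\le\sqrt r<\omega_+$. Subscripts $\pm$ denote evaluation at $\omega_\pm$. The critical slope is $\sigma B$, where

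$$B=N_+\quad(n=-1),\qquad B=\min(N_-,N_+)\quad(n\ge0).\tag{5}$$

The steady state is linearly stable for $0\le\sigma b<B$ and unstable for $\sigma b>B$ [1]. The double-Hopf points of the stability boundary are those with $N_-=N_+$.

We shall need the functions

$$k=\frac{d\vartheta}{d\Phi}\in(0,1),\qquad \eta=\frac{d\ln N}{d\Phi}=kP .\tag{6}$$

Let $u\le v$ be the solutions of $N(\omega)=B$, and put $p=v-u$, $S=u+v$ and $\theta=\arccos(1/B)$. Then

$$uv=r,\qquad p=\tan\theta,\qquad S^2=p^2+4r\le B^2 .$$

The following estimates are proved in Appendix A.

**Lemma 1.**

(a) *$k$ is decreasing, and $N$ is a convex function of $\Phi$.*

(b) *$kN\le1/(\omega\tau)$ for all $\omega$. Moreover $\omega_+\tau>(n+\frac32)\pi$ and $0<\eta_+\le\frac{2}{(2n+3)\pi}$. If $n\ge0$, then $\omega_-\tau\ge n\pi$ and $0\le-\eta_-\le\frac{2}{(2n+1)\pi}$.*

(c) *If $n\ge0$, then*

$$\sin\theta\le\frac pS\le\frac{\pi-\theta}{(n+1)\pi}.\tag{7}$$

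*In particular $B<3/2$ for $n\ge0$, and $p<1/2$ for $n\ge1$.*

## 4. Global Stability of the Fixed Point up to the Critical Gain

Set

$$m=0\quad\text{if } n\le0,\qquad m=\tfrac12\quad\text{if } n\ge1 .$$

This number measures how far the nonlinearity may depart from monotonicity.

**Proposition 2.** *Let $\psi=\sigma\gamma f$, and let $J$ be a closed interval containing $0$. Suppose that*

$$-mB\le\frac{\psi(\xi)-\psi(\zeta)}{\xi-\zeta}<B\qquad\text{for all distinct }\xi,\zeta\in J.\tag{8}$$

*Then zero is the only bounded complete solution of (1) with $x(t)\in J$ for all $t$.*

*If $J=\mathbb R$, and either $f$ is bounded or the quotient in (8) has supremum less than $B$, then the steady state is globally asymptotically stable.*

This contains the Kalman conjecture for (1), for all $\tau$, $r$ and $\sigma$. No symmetry of $f$ is required. The upper bound is optimal, because $\psi(\xi)=B\xi$ admits periodic solutions.

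For monotone $f$ steepest at the origin, the global result of [1] requires $|b|<1$. Proposition 2 replaces $1$ by $B$. For $n=-1$ we have $B>\omega_+>\pi/(2\tau)$, so the improvement is unbounded as $\tau\to0$.

The proof (Appendix C) rests on one inequality in the frequency domain, proved in Appendix B.

**Lemma 3.** *Let $\ell=\frac{1+m}{1-m}$ and $g(\nu)=\frac{\nu-m/\nu}{1-m}$. There are $c>0$ and $d\ge0$ with $4cd\le1$ such that $T(\omega)=c\omega-d/\omega$ satisfies*

$$\cos\varphi+\ell\,T\sin\varphi\le g(N/B),\qquad \varphi=\Phi-n\pi,\tag{9}$$

*for all $\omega>0$.*

Because (9) holds at the threshold itself, it also controls what happens just beyond it. The next result is the global form of supercriticality.

**Proposition 4.** *Let $f$ be bounded, with $f'(0)\ne0$. Suppose that*

$$-m\le\frac{f(\xi)-f(\zeta)}{f'(0)(\xi-\zeta)}<1\quad\text{for all distinct }\xi,\zeta\text{ with }|\xi|,|\zeta|\le\frac{2B\sup|f|}{(1+r)|f'(0)|}.\tag{10}$$

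1. *The steady state is globally asymptotically stable for $0\le\sigma b\le B$ and unstable for $\sigma b>B$.*
2. *As $\mu=\sigma b-B\downarrow0$, the global attractor shrinks to the steady state in the supremum norm.*
3. *If $f$ is $C^3$ near $0$ and $f'''(0)\ne0$, there is a constant $C$ such that, for small $\mu>0$, every solution on the global attractor satisfies*

$$\limsup_{t\to\infty}\frac1{2t}\int_{-t}^{t}x(s)^2\,ds\le C\mu .\tag{11}$$

Under the hypotheses of part 3 we have $f''(0)=0$ and $f'(0)f'''(0)<0$. Away from double-Hopf points, the criterion of [1] then gives a small stable limit cycle. Proposition 4 shows that no large attractor coexists with it near onset, and it holds at the double-Hopf points as well.

## 5. Double-Hopf Normal Form

We now drop all global assumptions on the shape of $f$. We require only that $f$ be smooth near $0$, with $f'(0)\neq0$. Put $\alpha=f''(0)/f'(0)$ and $\beta=f'''(0)/f'(0)$.

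### 5.1 Derivation of the normal-form coefficients

At a double-Hopf point of the stability boundary, the critical frequencies are $\Omega_1=u$ and $\Omega_2=v$, with

$$u\tau=n\pi+\theta,\qquad v\tau=(n+2)\pi-\theta,\qquad\theta>0 .\tag{12}$$

By Lemma 1(c), the ratio $v/u$ exceeds $3$ for $n=0$, lies in $(2,3)$ for $n=1$, and lies in $(1,2)$ for $n\ge2$. Strong resonances therefore never occur, and the standard center-manifold normalization [9] applies through third order.

Its homological equations are easily solved here. A forcing $e^{\lambda(t-\tau)}$ in the first linearized equation produces the response $x=e^{\lambda t}/(\chi(\lambda)-b)$. This response vanishes at $\lambda=0$, and its amplitude has residue $1/\chi'(i\Omega_j)$ at $\lambda=i\Omega_j$. Define

$$Q(\omega)=\frac{b}{\chi(i\omega)-b},\qquad w_j=\frac{b}{\chi'(i\Omega_j)}=\left.\frac{1+i\eta}{\Phi'\,(1+\eta^2)}\right|_{\Omega_j}.$$

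On the center manifold, through second order,

$$x=z_1+z_2+\alpha\left[\tfrac12Q(2u)z_1^2+\tfrac12Q(2v)z_2^2+Q(S)z_1z_2+Q(p)\bar z_1z_2\right]+\text{c.c.}$$

Collecting the resonant cubic terms of $\alpha x^2/2+\beta x^3/6$ gives, for $\{j,l\}=\{1,2\}$,

$$\dot z_j=i\Omega_jz_j+w_jz_j\Big\{\tfrac12\big[\beta+\alpha^2Q(2\Omega_j)\big]|z_j|^2+\big[\beta+\alpha^2Q(\Omega_j+\Omega_l)+\alpha^2Q(\Omega_j-\Omega_l)\big]|z_l|^2\Big\}.$$

The cubic equations for the amplitudes $\rho_j=|z_j|$ are thus

$$\dot\rho_j=\rho_j\left(\mu_j+K_{j1}\rho_1^2+K_{j2}\rho_2^2\right),\tag{13}$$

where $\mu_j$ is the real part of the $j$th critical eigenvalue and

$$\begin{aligned}
K_{jj}&=\tfrac12(\operatorname{Re}w_j)(\beta+\alpha^2C_{jj}),& C_{jj}&=\operatorname{Re}\{[1+i\eta(\Omega_j)]\,Q(2\Omega_j)\},\\
K_{jl}&=(\operatorname{Re}w_j)(\beta+\alpha^2C_{jl}),& C_{jl}&=\operatorname{Re}\{[1+i\eta(\Omega_j)]\,[Q(\Omega_j+\Omega_l)+Q(\Omega_j-\Omega_l)]\}.
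\end{aligned}\tag{14}$$

Here $\operatorname{Re}w_j>0$. The diagonal quantities $C_{11}$ and $C_{22}$ are the functions $C^n$ and $C^{n+2}$ of [1].

Differentiating the characteristic equation gives $d\mu_j=(\operatorname{Re}w_j)[db/b+\Omega_j\eta(\Omega_j)\,d\tau]$. Since $\eta(u)<0<\eta(v)$, gain and delay always unfold the bifurcation.

### 5.2 The signs of the coupling coefficients

In a general system, the types of the two Hopf bifurcations place no constraint on $K_{12}$ and $K_{21}$. For (1) they do (Appendix D).

**Proposition 5.** *At any double-Hopf point of the stability boundary, suppose that both branches satisfy the supercriticality criterion of [1]:*

$$f'(0)f'''(0)+f''(0)^2\,C_{jj}<0,\qquad j=1,2.\tag{15}$$

*Then*

$$K_{12}<0,\qquad K_{21}<0,\qquad K_{12}K_{21}>K_{11}K_{22}.$$

**Corollary 6.** *Under (15), the steady state is asymptotically stable at the double-Hopf point. System (13) has an equilibrium with $\rho_1,\rho_2>0$ exactly in the nonempty wedge*

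$$\mu_1>0,\qquad K_{22}/K_{12}<\mu_2/\mu_1<K_{21}/K_{11}.$$

*This equilibrium, which represents a two-torus, is a saddle. In the same wedge both single-frequency limit cycles are stable.*

Indeed, all four coefficients are negative, so $\rho_1^2+\rho_2^2$ is a strict local Liapunov function on the center manifold at the critical point. The wedge comes from solving (13) for equilibria. The Jacobian determinant at the interior equilibrium has the sign of $K_{11}K_{22}-K_{12}K_{21}$. The transverse eigenvalue of mode $j$ is $\mu_l-K_{lj}\mu_j/K_{jj}$, which is negative in the wedge.

Six of the twelve standard unfoldings have $K_{11}K_{22}>0$ [17]. When both bifurcations are supercritical, only one of these six is realized, whatever the nonlinearity.

## 6. Examples

### 6.1 Saturating amplifier

The function $f(x)=\tanh x$ satisfies (10) on the whole line. Hence, for all $\tau$ and $r$, the steady state is globally asymptotically stable exactly on the closure of the linearly stable interval of gains. The bound (11) holds at both ends of that interval.

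### 6.2 Sine nonlinearity

Let $f(x)=\sin x$ and $n\ge1$. This means $\tau\sqrt r\ge\pi$ for negative feedback and $\tau\sqrt r\ge2\pi$ for positive feedback.

By (7), $p\le S/2$, so $p^2\le4r/3$ and $B\le1+r$. The interval in (10) therefore lies in $[-2,2]$, where $\cos x>-1/2$. All of Proposition 4 applies, although $f$ is not monotone.

This includes the example $\tau=2\pi/\sqrt r$, $r=0.028$ of [1], with reported thresholds $b\approx-1.009$ and $b=1$. These are also the exact limits of global stability.

### 6.3 The device of Blakely et al.

For the device of [2], the values given in [1] are $r=0.028$, $f'(0)=39.14$, $f''(0)=76.33$ and $f'''(0)=-92163$. Appendix D shows that $C_{jj}<4/r$ at every double-Hopf point of the stability boundary. Here $4/r<143$, whereas $-f'(0)f'''(0)/f''(0)^2>600$. Thus (15) holds at every such point reached by varying the delay. The model predicts hysteresis between two frequencies at each mode jump, just above threshold.

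## 7. Discussion

For nonlinearities satisfying (10), linear analysis gives the exact boundary of global stability, and the onset of oscillations is soft for all initial conditions. For general smooth nonlinearities, the criterion of [1] remains sufficient for local stability at the double-Hopf points, provided it is checked on both branches.

It was suggested in [1] that double-Hopf points may signal quasiperiodic and chaotic motion. Proposition 5 shows that the amplitude equations produce neither as an attractor when both branches are supercritical. When both are subcritical, an interior equilibrium of (13) has positive trace and again cannot attract. Apart from degenerate cases, a stable torus in (13) requires Hopf bifurcations of opposite types, and hence $f''(0)\neq0$.

Some cases remain open. Formula (14) covers bifurcations of opposite types, but we have not classified their unfoldings. If $f''(0)\ne0$, the largest slope of $f$ is not at the origin, and Proposition 2 gives only a sufficient condition for global stability. Our slope condition also differs from the sector condition in [1], so the small-gain result there remains useful for strongly nonmonotone $f$, including the sine at short delays.

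## Appendix A. Proof of Lemma 1

(a) We have $\vartheta=\arctan(\omega/a_1)+\arctan(\omega/a_2)-\pi/2$. Hence $\vartheta'$, $\Phi'=\tau+\vartheta'$ and $k=\vartheta'/\Phi'$ all decrease. Next,

$$\frac{dN}{d\Phi}=\frac{N'}{\Phi'}=\frac{\sin\vartheta}{\tau/P'+\cos^2\vartheta}.$$

On $(0,\sqrt r]$ the last numerator is nonpositive and increasing, and the denominator is positive and increasing. So the quotient increases.

On $[\sqrt r,\infty)$ we use that $N$ is the Euclidean norm of $(\omega,\,r/\omega,\,\sqrt{1-2r})$. The entries are positive and convex, so $N$ is convex in $\omega$. Thus $N'\ge0$ increases while $\Phi'$ decreases.

(b) From $(\omega P')^2=P^2+4r\le N^2$ we obtain

$$k=\frac{\omega P'}{\omega\tau N^2+\omega P'}\le\frac1{\omega\tau N+1}.\tag{A.1}$$

Hence $kN\le1/(\omega\tau)$ and $|\eta|\le|\sin\vartheta|/(\omega\tau+\cos\vartheta)$. Now insert $\omega_+\tau=(n+2)\pi-\vartheta_+$ and $\omega_-\tau=n\pi+|\vartheta_-|$. For $\eta_-$, also use $s+\cos s\ge\frac\pi2\sin s$ on $[0,\pi/2]$. This holds because the difference of the two sides decreases to zero.

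(c) Since $\omega_-\le u\le v\le\omega_+$, we have $u\tau\ge n\pi+\theta$ and $v\tau\le(n+2)\pi-\theta$. This gives the right inequality in (7). The left one follows from $S\le B$.

If $B\ge3/2$, then $\theta>0.84$ and $\sin\theta>0.74>1-\theta/\pi$, contradicting (7). If $n\ge1$ and $p\ge1/2$, then $\theta>0.46$ and $\sin\theta>0.44>(\pi-\theta)/(2\pi)$, again a contradiction. ∎

## Appendix B. Proof of Lemma 3

We have $\ell=1$ and $g(\nu)=\nu$ for $n\le0$, and $\ell=3$ and $g(\nu)=2\nu-1/\nu$ for $n\ge1$. In both cases $g$ increases, and

$$g(\nu)\ge\nu,\qquad g(\nu)^2-1\ge\ell(\nu^2-1)\qquad(\nu\ge1).\tag{B.1}$$

By Lemma 1, $\ell|\eta_\pm|\le2/\pi$. In (9) we may measure $\varphi$ from either $\Phi_-$ or $\Phi_+$. At any given frequency it suffices to prove (9) with $B$ replaced by $N_-$ or by $N_+$.

**Choice of $T$.** For $n=-1$ take $c=\eta_+/\omega_+$ and $d=0$. For $n\ge0$ determine $c$ and $d$ by $T(\omega_\pm)=\eta_\pm$. Then

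$$c=k_++(k_--k_+)\frac{r-\omega_-^2}{\omega_+^2-\omega_-^2},\qquad T-k_\pm P=(c-k_\pm)\frac{\omega^2-\omega_\pm^2}{\omega}.\tag{B.2}$$

The first formula gives $k_+\le c\le k_-$. The coefficients of $1/\omega$ in the second give $cr\le d\le k_-r$. Thus $4cd<4r\le1$.

For $n\ge0$ it follows that $T$ is increasing and concave, that $T\le cP$, and that

$$k_-P\le T\le0\quad(\omega\le\omega_-),\qquad T\le\min(k_-P,k_+P)\quad(\omega_-\le\omega\le\omega_+).\tag{B.3}$$

We treat four ranges of frequency.

**1. The range $|\varphi|\le\pi/2$, where $\varphi=\Phi-\Phi_+$.**

Here $\tau|\omega-\omega_+|\le|\varphi|$. For $n\ge0$, concavity bounds the slope of the chord of $T$ between $\omega$ and $\omega_+$ by $(\eta_+-\eta_-)/(\omega_+-\omega_-)$. Also $\tau(\omega_+-\omega_-)>\pi$. For $n=-1$ the slope is $\eta_+/\omega_+$. Lemma 1(b) therefore gives

$$\ell(T-\eta_+)\sin\varphi\le\Lambda\,\varphi\sin\varphi,$$

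with $\Lambda=4/\pi^2$, $8/(3\pi^2)$ and $16/(5\pi^2)$ for $n=-1$, $n=0$ and $n\ge1$, respectively.

Convexity gives $N/N_+\ge1+\eta_+\varphi$. For $n\ge1$ we have $|\eta_+\varphi|\le1/5$ and $\varphi^2\le\frac\pi2\varphi\sin\varphi$, so

$$g(1+\eta_+\varphi)=1+3\eta_+\varphi-\frac{\eta_+^2\varphi^2}{1+\eta_+\varphi}\ge1+3\eta_+\varphi-\frac{\varphi\sin\varphi}{10\pi}.$$

Since $\frac{16}{5\pi^2}+\frac1{10\pi}<\frac4{\pi^2}$, we obtain in all cases

$$g(N/N_+)-\cos\varphi-\ell T\sin\varphi\ge F(|\varphi|),\qquad F(s)=1-\cos s-\tfrac2\pi(s-\sin s)-\tfrac4{\pi^2}s\sin s .$$

Now $F(0)=F'(0)=F(\pi/2)=0$, and

$$F''(s)=\cos s\left[1-\tfrac8{\pi^2}-\tfrac4{\pi^2}\left(\tfrac\pi2-s\right)\tan s\right].$$

The bracket decreases from a positive to a negative value. So $F$ is first convex and then concave, and $F\ge0$ on $[0,\pi/2]$.

**2. The range $|\varphi|\le\pi/2$, where $n\ge0$ and $\varphi=\Phi-\Phi_-$.**

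Write $\delta=\vartheta-\vartheta_-=\kappa\varphi$, where $\kappa\in(0,1)$ is the mean of $k$ between $\Phi_-$ and $\Phi$. Put $\kappa_0=\min(\kappa,k_-)$. For $\varphi<0$ we have $\kappa_0=k_-$, and for $\varphi>0$ we have $\kappa_0=\kappa\in[k_+,k_-]$. In both cases (B.3) gives $T\sin\varphi\le\kappa_0P\sin\varphi$.

The addition formula for the cosine gives

$$N/N_-=\cos\delta+P\sin\delta,\qquad N_-/N=\cos\delta-P_-\sin\delta .$$

Hence $g(N/N_-)=\cos\delta+\Pi\sin\delta$, with $\Pi=P$ for $n=0$ and $\Pi=2P+P_-$ for $n\ge1$. With $\Gamma=\cos\delta-\cos\varphi\ge0$, it follows that

$$g(N/N_-)-\cos\varphi-\ell T\sin\varphi\ \ge\ \Gamma+\Pi(\sin\delta-\kappa_0\sin\varphi)-2m\kappa_0(P-P_-)\sin\varphi .\tag{B.4}$$

We show that each of the last two terms is at least $-\Gamma/2$.

For $\varphi<0$ the middle term is a product of two nonpositive factors. For $\varphi>0$, note that $(\cos\kappa s-\cos s)/s=\int_\kappa^1\sin(ls)\,dl$ increases on $[0,\pi/2]$. Therefore

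$$0\le\sin\delta-\kappa\sin\varphi=\kappa\int_0^\varphi(\cos\kappa s-\cos s)\,ds\le\tfrac12\kappa\varphi\,\Gamma .$$

Since $\Pi\ge\ell P_-$, the middle term is at least $-\ell|\eta_-|\frac\pi4\Gamma\ge-\Gamma/2$.

The last term is present only for $n\ge1$. Then $\omega\ge\omega_-/2$, so

$$\frac{P-P_-}{\omega-\omega_-}=1+\frac r{\omega\omega_-}\le2P'(\omega_-)\le\frac{2N_-}{\omega_-}.$$

Also $\tau(\omega-\omega_-)=\varphi-\delta$, and concavity of the sine gives $(\varphi-\delta)\sin\varphi\le2\Gamma$. Thus

$$\kappa_0(P-P_-)\sin\varphi\le\frac{4k_-N_-}{\omega_-\tau}\,\Gamma\le\frac{4}{\pi^2}\Gamma\le\frac\Gamma2 .$$

So the right side of (B.4) is nonnegative.

**3. The remaining frequencies above $\omega_+$ or below $\omega_-$.**

Let $*$ denote the corresponding sign, and put $\varphi=\Phi-\Phi_*$. Then $|\varphi|>\pi/2$ and $T\varphi\ge0$. We claim that

$$N_*|T|\le\epsilon|P|,\qquad\epsilon=2/\pi\ \ (n\le0),\qquad \epsilon=1/\pi\ \ (n\ge1).\tag{B.5}$$

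Below $\omega_-$ this range is nonempty only for $n\ge1$, and (B.5) follows from (B.3) and $k_-N_-\le1/\pi$. Above $\omega_+$ with $n=-1$, the ratio $T/P$ decreases. So $T\le k_+P$, and $k_+N_+\le2/\pi$.

Above $\omega_+$ with $n\ge0$, it suffices to show $cN_+\le\epsilon$. Put $\xi=\sqrt r/\omega_+<1$. Since $N/\omega$ decreases, $N_+\le1/\xi$. The fraction in the formula for $c$ is at most $\xi^2$. Hence

$$cN_+\le(1-\xi^2)k_+N_++\xi k_-\le2(1-\xi)k_+N_++\xi k_- .$$

For $n\ge1$ this is at most $\frac{4}{5\pi}(1-\xi)+\frac{\xi}{\pi}\le\frac1\pi$.

For $n=0$ we have $\omega_-P'(\omega_-)=|P_-|+2\omega_-$ and $\omega_-\tau N_-^2=|\vartheta_-|/\cos^2\vartheta_-\ge|P_-|$. By (A.1), $k_-/(1-k_-)\le1+2/\tau$, and so $k_-\le\frac12+\frac1{2\tau}$. Moreover $\tau>3\pi/(2\omega_+)\ge3\pi\xi$. Therefore

$$cN_+\le\frac4{3\pi}(1-\xi)+\frac\xi2+\frac1{6\pi}\le\frac12+\frac1{6\pi}<\frac2\pi .$$

This proves (B.5).

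Note that $\ell\epsilon\le1$ and $2\ell\epsilon^2\le1$. Put $\nu=N/N_*\ge1$. There are three cases.

- If $|\varphi|\le3\pi/2$, then $\cos\varphi\le0$ and $\ell|T|\le\nu\le g(\nu)$.
- If $3\pi/2\le|\varphi|\le2\pi$, then $T\sin\varphi\le0$ and $\cos\varphi\le1\le g(\nu)$.
- If $|\varphi|\ge2\pi$, then $P^2\ge2P_*^2$. Indeed, $P^2=N^2-1$ is convex in $\Phi$ and vanishes within $2\pi$ of $\Phi_*$ on the opposite side. By (B.1) and (B.5), $g(\nu)^2-1\ge\ell P^2/(2N_*^2)\ge\ell^2T^2$.

Each case gives (9), the last by the Cauchy–Schwarz inequality.

**4. All other frequencies.**

Here $\cos\varphi\le0$, so it suffices to show $\ell|T|\le g(N/B)$. For $n=-1$ we have $\omega<\omega_+$ and $0<T\le\omega/\omega_+\le N/N_+$.

For $n\ge0$ we have $\omega_-<\omega<\omega_+$, so $\ell|T|\le2/\pi$. By Lemma 1(c), $g(1/B)=1/B>2/3$ for $n=0$. For $n\ge1$ we have $B^2<5/4$, and $g(1/B)=(2-B^2)/B>2/3$. Since $g(N/B)\ge g(1/B)>2/\pi$, the proof is complete. ∎

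## Appendix C. Proofs of Propositions 2 and 4

**An integral inequality.** Since $4cd\le1$, there is $a>0$ with $a-ca^2=d$. Let $Z$ denote convolution with the probability density $ae^{-as}$, $s\ge0$. For an input $q(t)$, put $X=\sigma h*q$ and

$$j[q]=(BX-q)\cdot(1-Z)(q+mBX)+c(1+m)B\,q\dot X .$$

Let $q\in L^2(\mathbb R)$. For $\omega>0$ we have $B\hat X=\nu^{-1}e^{-i\varphi}\hat q$, with $\nu=N/B$. The symbol of $1-Z$ is $R(1+ia/\omega)$, where $R=\omega^2/(\omega^2+a^2)$. Also $c\omega/R-a/\omega=T$. Plancherel's theorem and Lemma 3 give

$$\int_{\mathbb R}j[q]\,dt=\frac{1-m}{\pi}\int_0^\infty\frac R\nu\,\big[\cos\varphi+\ell T\sin\varphi-g(\nu)\big]\,|\hat q|^2\,d\omega\le0 .\tag{C.1}$$

Now let $x$ be a bounded complete solution and take $q=\psi(x)$, so that $X=x$. Apply (C.1) to the restriction of $q$ to $[-t,t]$. Every factor in $j$ is the convolution of the input with a causal measure whose tails decay exponentially. The two cutoffs therefore contribute only boundary terms:

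$$\int_{-t}^tj[q]\,ds\le C\,[E(t)+E(-t)],\qquad E(t)=\int_0^\infty e^{-\epsilon_0 s}|q(t-s)|\,ds .\tag{C.2}$$

Here $\epsilon_0>0$ and $C$ do not depend on $t$. No slope condition has been used so far.

**Proof of Proposition 2.** Put $U(\xi)=\psi(\xi)+mB\xi$ and $V(\xi)=B\xi-\psi(\xi)$. By (8), $U$ is nondecreasing and $V$ is strictly increasing on $J$. Hence

$$D(\xi,\zeta)=\int_\zeta^\xi[V(\xi)-V(s)]\,dU(s)\ge0,$$

with equality only if $U(\xi)=U(\zeta)$. With $G(\xi)=\int_0^\xi V\,dU$, we have

$$V(\xi)[U(\xi)-U(\zeta)]=G(\xi)-G(\zeta)+D(\xi,\zeta).$$

Along a bounded complete solution with values in $J$, this gives

$$j[\psi(x)]=\mathcal D(t)+\frac d{dt}\left[\int_0^\infty e^{-as}G(x(t-s))\,ds+c(1+m)B\int_0^{x(t)}\psi(\xi)\,d\xi\right],\tag{C.3}$$

where

$$\mathcal D(t)=\int_0^\infty ae^{-as}D(x(t),x(t-s))\,ds\ge0 .$$

Suppose first that $\mathcal D\equiv0$. Then $U(x(t))$ is constant. Since $\int h=0$, we get $x=-\sigma mB\,h*x$. Thus $x$ is a bounded complete solution of the linear system with slope $-\sigma mB$. That system is exponentially stable, because $mB<1$. So $x\equiv0$, and then $y\equiv0$.

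In general, (C.2) and (C.3) show that $\mathcal D$ is integrable over $\mathbb R$. Any sequence of translates of the solution by times $t_i\to\pm\infty$ has a locally uniformly convergent subsequence. Its limit is a bounded complete solution with $\mathcal D\equiv0$, and is therefore zero. Thus $x(t)\to0$ as $t\to\pm\infty$.

All boundary terms in (C.2) and (C.3) now vanish in the limit, and $\int_{\mathbb R}\mathcal D\le0$. Hence $\mathcal D\equiv0$ and the solution is zero. This proves the first assertion.

Next let $f$ be bounded. Solutions with initial data in a bounded set are then uniformly bounded. If stability or global attraction failed, there would be such solutions and times $t_i\to\infty$ at which they stay away from zero. A limit of their translates would be a nonzero bounded complete solution, which is impossible.

Finally, let the quotient in (8) lie in $[-mB,K]$, with $0\le K<B$. We claim that $\sup_{t\ge0}|(x,y)(t)|$ is at most a constant times the norm of the initial data, uniformly over this class of $\psi$. It suffices to prove the claim for bounded $\psi$, since $\psi$ can be continued by constants outside a large interval.

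The class is invariant under the rescaling $\psi\mapsto\psi(L\,\cdot)/L$. If the claim failed, there would thus be solutions with supremum $1$ and initial data tending to zero. Choose times $t_i$ at which their norm is at least $1/2$. By Gronwall's inequality, $t_i\to\infty$. The Arzelà–Ascoli theorem then gives a limiting $\psi$ in the class with a nonzero bounded complete solution, a contradiction.

The claim gives stability and boundedness. Every $\omega$-limit set consists of bounded complete solutions and is therefore $\{0\}$. ∎

**Proof of Proposition 4.** For $0\le\sigma b\le B$, estimate (3) confines bounded complete solutions to the interval in (10), where (8) holds. They all vanish, and the argument above for bounded $f$ proves part 1.

If part 2 failed, translates of bounded complete solutions with $\mu\downarrow0$ would have a nonzero limit. This limit would be a bounded complete solution at $\mu=0$, contradicting part 1.

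For part 3, write $f_0=f/f'(0)$, so that $\psi=(B+\mu)f_0$. Define $U$, $V$, $D$ and $\mathcal D$ from the threshold nonlinearity $Bf_0$. Let $\langle\cdot\rangle$ denote the upper mean in (11). Below, $C$ denotes constants independent of $\mu$ and of the solution.

The first product in $j[\psi(x)]$ is $(V-\mu f_0)(x)\cdot(1-Z)(U+\mu f_0)(x)$, and the second is the derivative of a bounded function. So (C.2), the identity behind (C.3), and the Cauchy–Schwarz inequality give

$$\langle\mathcal D\rangle\le C\mu\langle x^2\rangle .$$

Near zero, $U'(\xi)\ge c_1$ and $V'(\xi)\ge c_1\xi^2$ for some $c_1>0$. Hence $D(\xi,\zeta)\ge c_1^2(\xi-\zeta)^4/48$ there. By part 2 this applies on the attractor for small $\mu$. Put

$$I(t)=\int_0^\infty ae^{-as}[x(t)-x(t-s)]^2ds .$$

Jensen's inequality gives $\langle I\rangle^2\le C\langle\mathcal D\rangle$.

Because the band-pass filter vanishes at zero frequency, $x$ is obtained from $(1-Z)\psi(x)$ through the stable transfer function $\sigma(\lambda+a)e^{-\lambda\tau}/(\lambda^2+\lambda+r)$. Also $|(1-Z)\psi(x)|^2\le CI$. Thus $\langle x^2\rangle\le C\langle I\rangle$. Combining the three estimates gives $\langle x^2\rangle^2\le C\mu\langle x^2\rangle$, which is (11). ∎

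## Appendix D. Proof of Proposition 5

If $\alpha=0$, then $\beta<0$, all $K_{jl}$ are negative, and $K_{12}K_{21}=4K_{11}K_{22}$.

Otherwise put $W=-\beta/\alpha^2$. The hypothesis is $W>C_{11},C_{22}$. We must show

$$W>C_{12},\,C_{21},\qquad4(W-C_{12})(W-C_{21})>(W-C_{11})(W-C_{22}).\tag{D.1}$$

Let $\chi_1,\chi_2,\chi_S,\chi_p$ be the values of $\chi(i\omega)$ at $\omega=2u,2v,S,p$, and label the values of $Q$ in the same way. From (12) and $e^{2i\theta}=(1+ip)^2/B^2$,

$$\begin{aligned}
B^2\chi_1&=1-3pu+iI_1,& I_1&=\tfrac32v(1-p^2)+2p^3,\\
B^2\chi_2&=1+3pv+iI_2,& I_2&=\tfrac32u(1-p^2)-2p^3,\\
\chi_S&=1+i\,\frac{3S^2+p^2}{4S},&\chi_p&=1-\frac{2r}{B^2}-i\left[p+\frac{r(1-p^2)}{pB^2}\right].
\end{aligned}$$

Note that $0<\operatorname{Im}\chi_S<S$ and $\operatorname{Im}\chi_p<0$.

Put $\eta_1=-\eta(u)$ and $\eta_2=\eta(v)$. From (6), (A.1) and $p\tau=2(\pi-\theta)$,

$$0<\eta_j<p,\qquad\eta_1<\frac{S\sin^2\theta}{2(\pi-\theta)u},\qquad\eta_2<\frac{\sin^2\theta}{\pi-\theta}.\tag{D.2}$$

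In this notation,

$$C_{12}=\operatorname{Re}[(1-i\eta_1)Q_S+(1+i\eta_1)Q_p],\qquad C_{21}=\operatorname{Re}[(1+i\eta_2)(Q_S+Q_p)].$$

For real $s$ we shall use

$$\operatorname{Re}[(1+is)Q]=\frac{b\,(\operatorname{Re}\chi-b+s\operatorname{Im}\chi)}{|\chi-b|^2}.\tag{D.3}$$

**1. Case $b=B$ ($n$ even).**

Lemma 1(c) gives $B<3/2$, $p<1.12$ and $\theta<0.85$. Hence $\eta_2<1/4$, and

$$\eta_2\operatorname{Im}\chi_S<\frac{p^2}{2B}\le B-1 .$$

By (D.3), the $Q_S$ terms in $C_{12}$ and $C_{21}$ are negative, and

$$C_{12},\,C_{21}<\operatorname{Re}Q_p<0.\tag{D.4}$$

Write $B^3-1=Mp^2$, where $M=B+1/(B+1)<1.9$. Put $A_1=3pu+Mp^2$ and $A_2=3pv-Mp^2$. Then

$$C_{11}=-B^3\frac{A_1+\eta_1I_1}{A_1^2+I_1^2},\qquad C_{22}=B^3\frac{A_2+\eta_2I_2}{A_2^2+I_2^2}.$$

We have $A_2>3pu+1.1p^2$. Since $\eta_2p<0.3$, we also have $\eta_2I_2>-0.45pu-0.6p^2$. Thus $W>C_{22}>0$, and (D.4) gives the first part of (D.1).

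*Subcase $n=0$.* Here $u/p=\theta/[2(\pi-\theta)]<1/5$. So $u<p<v$, and $|\chi_p|<B$. Consequently

$$\operatorname{Re}Q_p=-\frac12+\frac{|\chi_p|^2-B^2}{2|\chi_p-B|^2}<-\frac12 .$$

Moreover $A_1<2.5p^2$, $B^3\le1+A_1$, and $I_1=\frac32p+\frac12p^3+\frac32u(1-p^2)>\frac32p$. It follows that

$$0<-C_{11}\le\frac{(1+A_1)(A_1+pI_1)}{A_1^2+I_1^2}\le\frac{A_1}{I_1^2}+\frac p{I_1}+1+\frac p2<4 .$$

The second part of (D.1) now follows from $4(W+\frac12)^2>(W+4)W$.

*Subcase $n\ge2$.* By (7), $p<u$, $p<v/2$ and $p^2<1/8$. Hence

$$A_1\le3pv,\qquad I_1\ge\tfrac{21}{16}v,\qquad 2pv\le A_2\le3pv,\qquad0<I_2\le\tfrac32v .$$

These give

$$0<-C_{11}\le B^3\left(\frac{A_1}{I_1^2}+\frac p{I_1}\right)<2.6\,\frac{B^3p}{v},\qquad C_{22}\ge\frac{16}{27}\,\frac{B^3p}v .$$

So $-C_{11}<5C_{22}$. The second part of (D.1) follows from (D.4) and $4W^2>(W+5C_{22})(W-C_{22})$.

**2. Case $b=-B$ ($n$ odd).**

We prove that

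$$C_{12},\,C_{21}<\tfrac12(C_{11}+C_{22}).\tag{D.5}$$

This implies (D.1), by the inequality between the arithmetic and geometric means.

Put $\varepsilon=p/S$. Lemma 1(c) gives $\sin\theta\le\varepsilon<1/2$, $p<1/2$, $S^2\le B^2<5/4$ and $\pi-\theta>8/3$. Since $u>S/4$, (D.2) gives $\eta_1<\frac34\varepsilon^2$ and $\eta_2<\frac38\varepsilon^2$.

Next, $pu\le p(B-p)/2=p/[2(B+p)]\le1/6$. Thus $\operatorname{Re}\chi_1+B\ge B+1/(2B^2)\ge3/2$. The bound $\operatorname{Re}\chi+B\ge3/2$ is immediate for $\chi_2$, $\chi_S$ and $\chi_p$. Hence $|\operatorname{Im}Q|\le B/3<3/8$ at all four frequencies. Also $C_{11}\ge\operatorname{Re}Q_1$, by (D.3) and $I_1>0$. Therefore

$$\tfrac12(C_{11}+C_{22})-\max(C_{12},C_{21})\ge-\operatorname{Re}Q_p-\tfrac12|Q_1+Q_2-2Q_S|-\left(\tfrac9{16}+\tfrac9{128}\right)\varepsilon^2 .\tag{D.6}$$

For the first term, put $Y=B(\operatorname{Re}\chi_p+B)\ge3/2$. Since $r\le1/4$, we have $r^2/p^2\le(1-\varepsilon^2)/(16\varepsilon^2)$. Hence

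$$-\operatorname{Re}Q_p=\frac{Y}{2Y-2r+r^2/p^2}\ge\frac{24\varepsilon^2}{1+47\varepsilon^2}>1.88\,\varepsilon^2 .$$

For the second term, put $\Delta_j=\chi_j-\chi_S$ and $z=\chi_S+B$, so that $|z|^2\ge4B$. Then

$$Q_1+Q_2-2Q_S=\frac B{z^2}\left[\Delta_1+\Delta_2-\frac{\Delta_1^2}{\chi_1+B}-\frac{\Delta_2^2}{\chi_2+B}\right].$$

The explicit values of $\chi$ give

$$\Delta_1+\Delta_2=\sin^2\theta-iS\left(3\sin^2\theta+\tfrac12\varepsilon^2\right),\qquad\Delta_2-\Delta_1=\frac p{B^2}\left[3S-\tfrac i2(3+5p^2)\right].$$

So $|\Delta_1+\Delta_2|<4.04\,\varepsilon^2$ and $|\Delta_2-\Delta_1|^2<12.7\,\varepsilon^2$. By the parallelogram law, $|\Delta_1|^2+|\Delta_2|^2<8.4\,\varepsilon^2$. Thus

$$\tfrac12|Q_1+Q_2-2Q_S|<\tfrac18\left(4.04+\tfrac23\cdot8.4\right)\varepsilon^2<1.21\,\varepsilon^2 .$$

The right side of (D.6) exceeds $(1.88-1.21-0.64)\varepsilon^2>0$. This proves (D.5). ∎

**The bound used in Sec. 6.3.** For $b<0$ we have $|Q_j|<3/4$ and $\eta_j<1/2$, so $C_{jj}<1$. For $b>0$ we have $C_{11}<0$, and

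$$|\chi_2|^2-B^2=\left(3p+\tfrac32u\right)\left(p+\tfrac32u\right)\ge\tfrac94r .$$

Hence $|\chi_2|-B\ge r/2$ and $|Q_2|\le3/r$. Since $\eta_2<1/4$, we obtain $C_{22}<4/r$.
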